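# Minimum distance preservers: the exponent is quadratic in the number of terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonov, Soheil and Verma proved that finding a minimum subsetwise distance preserver is W[1]-hard in the number $k$ of terminals, even on induced subgraphs of the grid. Their reduction encodes $r$-Clique with $4r$ terminals. We show that $4\lceil\sqrt r\rceil$ terminals suffice, even with maximum degree three. This is essentially optimal: we solve the problem in time $n^{O(k^2\log k)}$ on all graphs, improving on $n^{O(k^4)}$, and in time $n^{O(k^2)}$ on graphs excluding a fixed minor. We also show that minimum preservers have treewidth $O(k^2\log k)$ and that this bound is tight. Finally, the problem is NP-hard on graphs of constant pathwidth and feedback vertex number, which answers a question of the same authors.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices. Given $p$ pairs of vertices, a *preserver* is a subgraph in which each pair has the same distance as in $G$. The problem **PDP** asks for a preserver with the fewest edges. The problem **SDP** is the special case in which the pairs are all $\binom k2$ pairs from a set of $k$ *terminals*. Both kinds of preserver go back to Coppersmith and Elkin [2].

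A minimum preserver is always a union of one shortest path per pair. We use this fact throughout.

### Previous results

**Hardness.** The main theorem of Simonov, Soheil and Verma [1] says that SDP is W[1]-hard in $k$ on induced subgraphs of the grid. Their reduction turns $r$-Clique into an instance with $4r$ terminals. It therefore gives evidence only that the exponent of $n$ must grow about linearly in $k$.

**Algorithms.** It is observed in [1] that both problems are polynomial for fixed $k$. A minimum preserver has $O(p^2)$ branching vertices [2, 3]. Guessing these and their connections takes time $n^{O(p^2)}$, which is $n^{O(k^4)}$ for SDP. See [4] for a similar algorithm for length-bounded networks.

For the different problem of finding $p$ *disjoint* shortest paths, Lochet, Ramanujan and Saurabh [5] recently gave an $n^{O(p^2)}$ algorithm based on guillotine cuts. They also sketch an improvement to $n^{O(p\log p)}$.

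**Structure.** Chen et al. [6], using [7], showed that a union of $p$ shortest paths has treewidth $O(p^2)$, and $O(p)$ if a fixed minor is excluded. They gave examples with treewidth $\Omega(p\log p)$.

### New results

**Theorem 1.** There is a polynomial-time reduction from $r$-Clique to SDP whose output has $4\lceil\sqrt r\rceil$ terminals and is an induced subgraph of the grid with maximum degree three.

**Theorem 2.** PDP with $p\ge2$ pairs can be solved in time $n^{O(p\log p)}$. For fixed $h$, it can be solved in time $n^{O(p)}$ on $K_h$-minor-free graphs. For SDP these bounds are $n^{O(k^2\log k)}$ and $n^{O(k^2)}$.

The main content of Theorem 2 is the bound for all graphs. Up to a factor $f(p)$, the minor-free bound can also be derived from [6].

Recent preprints announce a refutation of the Exponential Time Hypothesis (see [8]), so we do not assume it. All our theorems are unconditional. To express tightness we use the following weaker hypothesis, of the kind advocated in [8].

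> **(H)** There is no $\delta>0$ such that 3-SAT with $m$ clauses can be solved in time $2^{O(m^{1-\delta})}$.

**Corollary 3.** Consider SDP on induced subgraphs of the grid with maximum degree three.

(a) An $f(k)\,n^{o(k^2)}$ algorithm would solve $r$-Clique on $N$-vertex graphs in time $f'(r)\,N^{o(r)}$.

(b) Under (H), there is no $2^{k^c}n^{O(k^{2-\varepsilon})}$ algorithm for any constants $c,\varepsilon>0$.

In the sense of (b), the optimal exponent is thus $k^{2\pm o(1)}$ on every class between these grid subgraphs and all graphs. The previous results left the whole range from $k^{1-o(1)}$ to $k^4$ open.

The next theorem explains the logarithm in Theorem 2. A *binary CSP on a graph $Q$* has a variable for each vertex of $Q$ and an arbitrary constraint for each edge.

**Theorem 4.**

(a) Every union of $p\ge 2$ shortest paths has treewidth $O(p\log p)$. In particular, minimum subsetwise preservers have treewidth $O(k^2\log k)$.

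(b) For infinitely many $k$ there is a graph $Q_k$ of treewidth $\Omega(k^2\log k)$ and a $k$-terminal SDP instance in which every preserver contains $Q_k$. Moreover, binary CSP on $Q_k$ reduces in polynomial time to SDP with $k$ terminals.

Part (a) matches the lower bound of [6]. By part (b), an $f(k)n^{o(k^2\log k)}$ algorithm for SDP would "beat treewidth", in the sense of Marx [9], on the graphs $Q_k$.

Finally, [1] asks for the complexity of SDP parameterized by treewidth, feedback vertex number or treedepth. We answer all three questions.

**Theorem 5.** SDP is NP-hard on graphs with feedback vertex number at most 9 and pathwidth at most 11. It is fixed-parameter tractable in the treedepth.

**Convention.** In reductions we use polynomially bounded positive integer edge lengths and measure a preserver by its total length. Replacing each edge by a path of that length gives an equivalent unweighted instance.

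## 2. Encoding a clique with few terminals

From [1] we take the idea of parallel lanes whose overlap at a crossing encodes a constraint. In [1], each terminal takes part in one choice of lane. Here every *pair* of terminals makes an independent choice.

To keep these choices from interfering, we place the terminals in convex position. Straight-line arrangements are a standard source of unique shortest paths; see for example [2].

Let $(\Gamma,r)$ be a Clique instance. After adding isolated vertices, assume $V(\Gamma)=\{1,\dots,N\}$, where $N\ge2$ is a power of two. Put $q=\lceil\sqrt r\rceil$ and $k=4q$.

### 2.1 The skeleton

Choose $k$ terminals one at a time among the points $(x,x^2)$ with $x\in\{1,\dots,k^5\}$. A *chord* is the segment between two terminals.

At each step, avoid the points already chosen, and avoid every line through a chosen point and a crossing of two existing chords. Each such line excludes at most one new point. So at most $k+k\binom k4<k^5$ points are excluded, and the choice is possible.

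No three chords pass through a common interior point. Otherwise, the last of their six endpoints to be chosen would have violated the rule.

Let $X$ be the plane graph whose vertices are the terminals and the $\binom k4$ crossings, and whose edges are the pieces into which the chords are cut. We regard each chord as a path in $X$.

**Lemma 6.** In polynomial time we can compute positive integer weights $w(e)\le k^{O(1)}$ on $X$ with the following property. If $C$ is the chord from $s$ to $t$, then every $s$–$t$ walk using an edge outside $C$ has weight at least $w(C)+1$.

*Proof.* All vertices of $X$ have rational coordinates whose numerators and denominators are bounded by $k^{O(1)}$. Hence a vertex that is not on the line $st$ has distance $\eta\ge k^{-O(1)}$ from it.

A walk using an edge outside $C$ visits such a vertex. Its Euclidean length is therefore at least
$$\sqrt{|st|^2+4\eta^2}\ \ge\ |st|+k^{-c_0}$$
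for an absolute integer constant $c_0$.

Put $w(e)=\lceil k^{c_0+2}|e|\rceil$, where $|e|$ is Euclidean length. The walk then has weight at least $k^{c_0+2}|st|+k^2$. The chord $C$ has at most $k^2$ edges, so $w(C)<k^{c_0+2}|st|+k^2$. Since weights are integers, the claim follows. ∎

### 2.2 Lanes

Let $W=\max_C w(C)$ and
$$M=12N(W+1)+2(k+N)+1.$$
We build a weighted planar graph $G'$ of maximum degree three.

**Lanes and crossings.** Orient each chord arbitrarily. Replace it by $N$ closely spaced parallel *lanes*, numbered $1,\dots,N$, which end on small circles around its two terminals.

Where chords $C$ and $C'$ cross, their lanes form an $N\times N$ grid. All lanes of $C$ meet the lanes of $C'$ in the same order, and vice versa.

Replace each crossing point of two lanes by a *shared edge*. The two incoming lane edges attach to its tail, and the two outgoing lane edges attach to its head. The two incoming edges were consecutive around the crossing point, so planarity is preserved.

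Each shared edge has length 1 or 2. The choice is made in §2.3, and nothing before that point depends on it.

**Lengths.** We assign *positions* to the vertices on each lane of a chord $C$.

- The first vertex has position $0$, and the last has position $Mw(C)$.
- Let $x$ be a crossing on $C$, and let $\tau$ be the weight of the part of $C$ before $x$. The tail of the $j$-th shared edge that the lane meets at $x$ has position $M\tau+10j$.
- The position of the head of a shared edge is the position of its tail plus its length.

The length of every lane edge is the difference of the positions of its ends. Thus each lane of $C$ has length $Mw(C)$.

Unshared lane edges are of two kinds. A *short* edge joins two shared edges at the same crossing of $X$, and has length 8 or 9. A *long* edge runs along an edge $e$ of $X$, and has length at least
$$Mw(e)-12N\ \ge\ (M-12N)\,w(e).\tag{1}$$

**Terminals.** For every terminal $s$ and every chord at $s$, build a complete binary tree whose leaves are the $N$ lane ends of that chord at $s$. Add a path $z_1\dots z_{k-1}$, and join $z_i$ to the root of the $i$-th tree in angular order.

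Call the resulting tree $T_s$, give all its edges length 1, and identify $s$ with $z_1$. This completes $G'$.

A *route* of the chord $C$ from $s$ to $t$ goes from $s$ through $T_s$ to a lane of $C$, follows that lane, and goes through $T_t$ to $t$. The $N$ routes of $C$ have the same length $L_C$, and
$$L_C\le Mw(C)+2(k+N).$$

**Lemma 7.** The shortest $s$–$t$ paths in $G'$ are exactly the routes of $C$.

*Proof.* Let $P$ be an $s$–$t$ path of length at most $L_C$. It suffices to show that $P$ is a route.

The long edges of $P$ project to an $s$–$t$ walk in $X$. If this walk used an edge outside $C$, then by (1) and Lemma 6 the length of $P$ would be at least
$$(M-12N)(w(C)+1)>Mw(C)+2(k+N).$$
So all long edges of $P$ lie on lanes of $C$.

The branches of $T_s$ and $T_t$ that lead to other chords are then dead ends, and $P$ does not enter them. Hence every edge of $P$ either lies on a route of $C$ or is a *rung*, meaning a short edge of another chord at its crossing with $C$.

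For a vertex $v$ on a route of $C$, let $\phi(v)$ be its distance from $s$ along that route. This does not depend on the route: the lanes of $C$ are disjoint, $T_s$ and $T_t$ are trees, and all routes have equal length.

Along an edge of a route, $\phi$ changes by exactly the length of the edge. A rung joins the $j$-th shared edges of two lanes of $C$ at one crossing, for the same $j$. Along a rung, $\phi$ therefore changes by at most 2, although the rung has length at least 8.

Since $\phi(t)-\phi(s)=L_C$, the path $P$ uses no rung and increases $\phi$ on every edge. So it is a route. ∎

### 2.3 Encoding the clique

By Lemma 7, a minimum preserver is obtained by choosing one lane for each chord.

Whatever the choice, the chosen routes use exactly $(k-2)+(k-1)(1+\log_2N)$ edges of each tree $T_s$. Lanes of crossing chords have exactly one edge in common, other pairs of lanes are disjoint, and no edge lies on three lanes. The union of the chosen routes therefore has total length
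$$B-\sum_x c_x .\tag{2}$$
Here $B$ is an easily computed number independent of the choice, $x$ ranges over the crossings of $X$, and $c_x\in\{1,2\}$ is the length of the edge shared by the two lanes chosen at $x$.

Split the terminals into four consecutive groups $A_1,\dots,A_4$ of size $q$. Since $q^2\ge r$, we can choose distinct chords $C_1,\dots,C_r$ between $A_1$ and $A_3$, and distinct chords $C'_1,\dots,C'_r$ between $A_2$ and $A_4$. Every $C_i$ crosses every $C'_j$.

Give length 1 to the edge shared by lane $a$ of $C_i$ and lane $b$ of $C'_j$ if

- $i=j$ and $a\ne b$, or
- $i\ne j$ and $ab\notin E(\Gamma)$.

Give length 2 to all other shared edges.

By (2), there is a preserver of length at most $B-2\binom k4$ exactly when some choice makes every $c_x$ equal to 2. Write $a_i$ and $b_j$ for the lanes chosen for $C_i$ and $C'_j$. The condition says that $a_i=b_i$ for all $i$, and that $a_ib_j\in E(\Gamma)$ for all $i\ne j$. Such a choice exists exactly when $\Gamma$ has an $r$-clique.

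### 2.4 Embedding in the grid

**Lemma 8.** Let $G'$ be a planar graph of maximum degree three with polynomially bounded positive integer lengths $\ell$. In polynomial time we can find an integer $\lambda$ and an induced subgraph of the grid that arises from $G'$ by replacing each edge $e$ with a path of $\lambda\ell(e)$ edges.

*Proof.* Every planar graph of maximum degree at most four can be drawn in polynomial time and polynomial area so that vertices are lattice points and edges are internally disjoint lattice paths [10]. Take such a drawing. Let $m_e$ be the length of the path representing $e$, and put $m=\max_e m_e$.

Scale the drawing by $R=16m\max_e\ell(e)$. For each edge $e$, take one scaled unit segment of its path. Say it runs from $(0,0)$ to $(R,0)$, and consider the box $[3R/8,5R/8]\times[0,R/4]$. For a vertical segment, exchange the coordinates. These boxes are pairwise disjoint, and each meets the drawing only along its base.

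For $0\le i<R/8$, the unit edge starting at $(3R/8+2i,0)$ can be replaced by a detour that goes up $R/4$ steps, right one step, and down again. Each detour adds $R/2$ to the length. Insert $2(m\ell(e)-m_e)\le R/8$ detours. The path for $e$ now has length $Rm\ell(e)$.

Finally, scale by two. The old vertices now have two even coordinates, and the new midpoints have exactly one. No vertex has two odd coordinates. So the only grid adjacencies are those between a midpoint and the two ends of its edge, and the subgraph is induced. Take $\lambda=2Rm$. ∎

The graph $G'$ has size and lengths polynomial in $N$ and $k$. Applying Lemma 8 and multiplying the budget by $\lambda$ proves **Theorem 1**. ∎

*Proof of Corollary 3.* Part (a) is immediate from Theorem 1.

For (b), suppose such an algorithm exists. We may assume $c\ge2$ and $\varepsilon<1$. Split the $m$ clauses of a 3-SAT formula into $r=\lceil m^{1/c}\rceil$ groups of nearly equal size.

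Create a vertex for each group and each assignment to its variables that satisfies it. Join consistent assignments from different groups. This graph has $2^{O(m/r)}$ vertices, and it has an $r$-clique exactly when the formula is satisfiable.

Theorem 1 gives an instance with $k=O(\sqrt r)$ and $\log n=O(m/r)$. The logarithm of the total running time is
$$O\big(r^{c/2}+m\,r^{-\varepsilon/2}\big)=O\big(m^{1-\varepsilon/(2c)}\big),$$
which contradicts (H). ∎

## 3. The algorithm

We first show that any $p$ shortest paths can be split recursively so that every piece consists of only $O(p\log p)$ subpaths. A dynamic program then builds the optimum from such pieces.

### 3.1 Splitting a union of shortest paths

A *chain* in a finite metric space $(Z,d)$ is a sequence of distinct points $z_1,\dots,z_t$ such that
$$d(z_a,z_b)=\sum_{a\le j<b}d(z_j,z_{j+1})\qquad\text{for all }a<b.$$

Fix $p$ chains that cover $Z$. A *step* is a pair of consecutive points of a chain. A *run* of a set $F\subseteq Z$ is a maximal block of consecutive points of a chain that lies in $F$. Steps and runs are counted separately for each chain. Let $\operatorname{run}(F)$ be the total number of runs of $F$.

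Call a metric space *$\beta$-decomposable* if, for every $D>0$, it has a random partition into parts of diameter at most $D$ that separates any two points $x,y$ with probability at most $\beta\,d(x,y)/D$. This property passes to subspaces. We use the following theorem of Klein, Plotkin and Rao [11]; see also [12].

> For every $h$ there is a constant $\beta_h$ such that the metric of every $K_h$-minor-free graph with positive edge lengths is $\beta_h$-decomposable.

In general, put $\gamma=8\sum_{j=1}^{8p}1/j$. If $Z$ is $\beta$-decomposable, we may instead put $\gamma=2\beta$. In either case let
$$b=2p(1+\gamma),\qquad K=3b.$$

**Lemma 9.** Let $\mu$ be a probability measure on $Z$ that gives no point mass greater than $1/2$. Then there is a set $U\subseteq Z$ with $1/3\le\mu(U)\le2/3$ such that at most $b$ steps have exactly one end in $U$.

*Proof.* Among the sets of mass greater than $1/2$, let $A$ have the smallest diameter, and call this diameter $\Delta$. By assumption, $\Delta>0$. The set $A^+=\{z:d(z,A)\le\Delta/2\}$ has diameter at most $2\Delta$.

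We construct a random partition of $Z$ into some *clusters* and one *remainder* with three properties:

1. The remainder is disjoint from $A$.
2. Every cluster lies in $A^+$ and has diameter at most $\Delta/2$.
3. Any two points $x,y$ are separated with probability at most $\gamma\,d(x,y)/\Delta$.

In the $\beta$-decomposable case, take a random partition with $D=\Delta/2$ and merge all parts that miss $A$ into the remainder.

In the general case we use the partition of Călinescu, Karloff and Rabani [13]. Choose a maximal set of *centres* in $A$ with pairwise distances greater than $\Delta/8$. If a chain contained nine centres, the outer two would be more than $\Delta$ apart. So there are at most $8p$ centres.

Choose a radius $\rho$ uniformly from $[\Delta/8,\Delta/4]$ and, independently, a uniformly random order of the centres. Assign each point to the first centre within distance $\rho$. The unassigned points form the remainder. Properties 1 and 2 follow directly.

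For property 3, list the centres as $o_1,o_2,\dots$ by nondecreasing distance to $\{x,y\}$. Suppose $x$ and $y$ are separated. Let $o_j$ be the first centre in the random order whose ball meets $\{x,y\}$. Then two independent events occur:

- The radius $\rho$ lies between $d(o_j,x)$ and $d(o_j,y)$. This has probability at most $8d(x,y)/\Delta$.
- The centre $o_j$ precedes $o_1,\dots,o_{j-1}$. This has probability $1/j$.

Summing over $j$ gives property 3.

Now we count separated steps. A chain that misses $A^+$ has none. For any other chain, let $u$ and $v$ be its first and last points in $A^+$. At most two separated steps lie outside the portion from $u$ to $v$. The steps inside this portion have total length $d(u,v)\le2\Delta$, so at most $2\gamma$ of them are separated in expectation. Hence some outcome separates at most $b$ steps in total. Fix that outcome.

Every cluster has mass at most $1/2$, by the minimality of $\Delta$. So does the remainder, since it misses $A$. If some part has mass at least $1/3$, let $U$ be that part. Otherwise, add parts to $U$ until its mass first reaches $1/3$. ∎

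The next step is the standard boundary-balancing recursion used to build tree decompositions.

**Lemma 10.** Every $F\subseteq Z$ with $|F|\ge2$ and $\operatorname{run}(F)\le K$ can be partitioned into two nonempty sets, each with at most $K$ runs.

*Proof.* If $\operatorname{run}(F)\le2p$, split off any one point. That point has at most $p$ runs, and the rest of $F$ has at most $3p\le K$.

Otherwise, let $\mu(z)$ be the fraction of the runs of $F$ that start at $z$. At most $p$ runs start at any one point, so Lemma 9 applies and gives a set $U$. Both $F\cap U$ and $F\setminus U$ have positive mass, so both are nonempty.

A run of $F\cap U$ begins either where a run of $F$ begins, or immediately after a step entering $U$. Thus
$$\operatorname{run}(F\cap U)\le\tfrac23K+b=K.$$
The same argument applies to $F\setminus U$. ∎

*Proof of Theorem 4(a).* Let $H$ be a union of $p$ shortest paths. Take $Z=V(H)$, with the paths as chains. Since $\operatorname{run}(Z)=p$, we can apply Lemma 10 recursively. This gives a rooted binary tree whose leaves are the vertices of $H$. For each node, at most $2K$ edges of $H$ leave the set of leaves below it.

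Put each vertex into the bag of its leaf. For each edge $uv$ of $H$, put $u$ and $v$ into all bags on the tree path between their leaves. This is a tree decomposition of $H$. Each tree edge lies on at most $2K$ of these paths, so each node lies on at most $3K$. All bags therefore have size at most $6K=O(p\log p)$. ∎

### 3.2 Proof of Theorem 2

We may assume that $G$ is connected. Let the pairs be $(s_i,t_i)$ for $i\in[p]$. Define $K$ as above, using $\gamma=2\beta_h$ in the minor-free case, where we assume $h\ge4$. Then $K=O(p\log p)$ in general, and $K=O(p)$ in the minor-free case.

The algorithm is a split-and-merge recursion in the style of Dreyfus and Wagner [14]. Its *states* are the vectors in $\mathbb Z^{[p]\times V(G)}$ of $\ell_1$-norm at most $2K$. There are at most $(2pn+1)^{2K}$ states. Write $\mathbf 1_{i,v}$ for the unit vectors.

Call an edge *$i$-tight* if it has an orientation $u_i\to v_i$ with $d(s_i,v_i)=d(s_i,u_i)+1$. This orientation is unique. An *atom* is a pair $(e,I)$ with $\emptyset\ne I\subseteq[p]$ such that $e$ is $i$-tight for every $i\in I$. Its vector is
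$$\partial(e,I)=\sum_{i\in I}\big(\mathbf 1_{i,v_i}-\mathbf 1_{i,u_i}\big).$$

Put $T_1(x)=1$ if the state $x$ is the vector of an atom, and $T_1(x)=\infty$ otherwise. For $j=2,\dots,m$, where $m=|E(G)|$, compute
$$T_j(x)=\min\Big\{T_{j-1}(x),\ \min_{x'+x''=x}\big(T_{j-1}(x')+T_{j-1}(x'')\big)\Big\},$$
where $x'$ and $x''$ range over states. Output $T_m(x^*)$, where
$$x^*=\sum_i\big(\mathbf 1_{i,t_i}-\mathbf 1_{i,s_i}\big).$$
Since $p\le n^2$, the running time is $n^{O(K)}$.

**The output is at least the optimum.** Unwinding the recursion gives a multiset of $T_m(x^*)$ atoms whose vectors sum to $x^*$. Fix $i$, and take the $i$-tight orientations of the atoms with $i\in I$.

These arcs form an integral unit flow from $s_i$ to $t_i$, so they contain a directed $s_i$–$t_i$ path. Every arc increases $d(s_i,\cdot)$ by one, so this is a shortest path. The edges of the atoms therefore form a preserver with at most $T_m(x^*)$ edges.

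**The output is at most the optimum.** Let $H=P_1\cup\dots\cup P_p$ be a minimum preserver, where $P_i$ is a shortest $s_i$–$t_i$ path.

Subdivide every edge of $G$ once, and identify $Z=E(H)$ with the corresponding set of midpoints. The midpoints along $P_i$ form a chain. Subdivision preserves $K_h$-minor-freeness, so Lemma 10 applies with our value of $K$.

For $F\subseteq Z$, put
$$\partial F=\sum_{e\in F}\partial\big(e,\{i:e\in P_i\}\big).$$
The contribution of each run telescopes to a vector of norm 2. So $\partial F$ is a state whenever $\operatorname{run}(F)\le K$.

By Lemma 10 and induction on $j$, we have $T_j(\partial F)\le|F|$ whenever $1\le|F|\le j$ and $\operatorname{run}(F)\le K$. Finally, $\operatorname{run}(Z)=p$ and $\partial Z=x^*$. Hence $T_m(x^*)\le|E(H)|$. ∎

The same proof handles positive edge lengths together with independent nonnegative edge costs. One defines tightness using the lengths, and lets $T_1(x)$ be the least cost of an atom with vector $x$.

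## 4. The logarithm: proof of Theorem 4(b)

We lay out $\Theta(k^2)$ shortest paths in the product of two expanders. Each path moves in only one coordinate, which makes it the unique shortest path between its terminals.

### 4.1 Construction

We need an infinite family of cubic expanders $Y$ with the following symmetry. If $Y$ has $y$ vertices, then a group $\mathcal A$ of order $3y$ acts on $Y$, transitively on its two-edge paths.

Here is a standard such family. Write $\mathrm{PSL}_2(\mathbb Z)=\langle\sigma\rangle*\langle\tau\rangle$, where $\sigma$ has order 2 and $\tau$ has order 3. By Selberg's theorem, the Cayley graphs of $\mathcal A=\mathrm{PSL}_2(\mathbb F_\pi)$, for primes $\pi$, with generators $\sigma,\tau^{\pm1}$ form an expander family [15, §4.4].

Contract the triangles $g\langle\tau\rangle$. For large $\pi$ this gives a simple cubic expander $Y$. The group $\mathcal A$ acts transitively on its incident vertex–edge pairs. It therefore acts transitively on two-edge paths, since such a path is determined by its middle vertex and the edge it omits there.

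Choose one shortest path for every ordered pair of distinct vertices of $Y$. Let $\mathcal F$ be the multiset of all images of these paths under $\mathcal A$. Each ordered pair is joined by exactly $3y$ members of $\mathcal F$. By symmetry, each of the $3y$ two-edge paths of $Y$ lies in the same number $\Lambda$ of members. Double counting gives
$$\Lambda=\sum_{a\ne b}\big(d_Y(a,b)-1\big)=\Omega(y^2\log y),$$
because the average distance in a cubic graph is $\Omega(\log y)$.

Subdivide each edge $f$ of $Y$ with $|\mathcal F|$ new vertices $z(P,f)$, one for each member $P$ of $\mathcal F$. Call the result $Y'$, and regard edges and paths of $Y$ as paths of $Y'$.

For every $P$ and $f$, define two paths in the Cartesian product $Y'\square Y'$:

- the *horizontal track* $P\times\{z(P,f)\}$;
- the *vertical track* $\{z(P,f)\}\times P$.

Tracks of the same direction are vertex-disjoint. Let $Q$ be the union of all tracks.

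Create terminals $s_{a,i}$ and $t_{a,i}$ for $a\in V(Y)$ and $i\in[3y]$. For each ordered pair $(a,b)$, there are $3y\cdot 3y/2\le(3y)^2$ horizontal tracks whose path $P$ goes from $a$ to $b$. Give these tracks distinct labels $(i,j)\in[3y]^2$.

Link the start of the track labelled $(i,j)$ to $s_{a,i}$, and its end to $t_{b,j}$, by edges of length $D=\operatorname{diam}(Y')+1$. Do the same for the vertical tracks, with new terminals. In total there are $k=12y^2$ terminals, and we put $Q_k=Q$.

Call a pair of terminals *special* if it is linked to the two ends of one track. Join every other pair by a direct edge of length $2D-1$.

### 4.2 All shortest paths between terminals are unique

A path between two terminals that is not a direct edge has length at least $2D$. So the direct edge is the unique shortest path for a pair that is not special.

Consider a special pair, say $s_{a,i},t_{b,j}$. Its track gives a path of length $2D+d_{Y'}(a,b)\le3D-1$. A path through a third terminal has length at least $4D-2$, which is larger.

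A shortest path therefore consists of two links and a path in $Q$ whose first coordinate goes from $a$ to $b$. This middle part needs $d_{Y'}(a,b)$ horizontal edges, so it contains no vertical edge. Hence it stays on a single horizontal track, which must be the one labelled $(i,j)$. Vertical pairs are symmetric.

It follows that every preserver contains $Q$.

### 4.3 The treewidth of $Q$

For edges $e,f$ of $Y$, call $e\times f$ a *cell*. Each vertex of $Q$ lies in at most three cells.

The *rows* of this cell are the paths $e\times\{z(P,f)\}$ with $e\in P$. Its *columns* are the paths $\{z(P,e)\}\times f$ with $f\in P$. A cell has at least $\Lambda$ rows and at least $\Lambda$ columns, and every row meets every column.

Regard the cells as the vertices of $L\square L$, where $L$ is the line graph of $Y$. For any two adjacent cells, $\Lambda$ disjoint tracks pass directly from one to the other.

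The graph $L\square L$ is 8-regular and has the same spectral gap as $Y$. So its edge expansion is at least some constant $\alpha>0$. Suppose that deleting a set $\mathcal B$ of its $\nu=(3y/2)^2$ vertices leaves only components of size at most $\nu/2$. Counting the edges that leave these components gives $\alpha(\nu-|\mathcal B|)\le8|\mathcal B|$. Thus $|\mathcal B|\ge\alpha'\nu$, where $\alpha'=\alpha/(8+\alpha)$.

Now let $W\subseteq V(Q)$ with $|W|<\alpha'\nu\Lambda/6$. Call a cell *good* if it contains fewer than $\Lambda/2$ vertices of $W$. At most $6|W|/\Lambda<\alpha'\nu$ cells are not good. So some connected set of good cells contains more than half of all cells.

In a good cell, at least one row and one column avoid $W$. The union of all its rows and columns that avoid $W$ is therefore connected. For two adjacent good cells these unions intersect, because one of their $\Lambda$ common tracks avoids $W$ in both cells.

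Call a connected subgraph of $Q$ *large* if, for more than half of the cells, it contains a row and a column of the cell. We have shown that $Q-W$ contains a large subgraph.

Any two large subgraphs intersect. By the Helly property of subtrees, every tree decomposition of $Q$ has a bag that meets all large subgraphs. This bag has size at least
$$\alpha'\nu\Lambda/6=\Omega(y^4\log y)=\Omega(k^2\log k).$$

### 4.4 Encoding a CSP on $Q$

Take a binary CSP on $Q$ with domain $\Sigma$. For each track, check in polynomial time that the constraints along it are satisfiable. If some check fails, output a no-instance.

Otherwise put $M=D+1$ and modify the instance of §4.1 as follows.

- Replace each vertex $v$ of $Q$ by disjoint edges $v_a^-v_a^+$ of length 1, one for each $a\in\Sigma$.
- Replace each track edge $u\to v$ by edges $u_a^+v_b^-$ of length $M$, one for each pair $(a,b)$ allowed by its constraint.
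- Replace a link to the start $v$ of a track by edges to all $v_a^-$. Replace a link from the end $v$ of a track by edges from all $v_a^+$. These edges have length $MD$.
- Multiply the lengths of the direct edges by $M$.

A track has at most $D<M$ vertices. So a shortest path between terminals in the new graph projects to the unique shortest path in the old graph. For a special pair, the new shortest paths therefore correspond exactly to the satisfying assignments of its track.

Choose one shortest path for each pair. Since tracks are edge-disjoint, the chosen edges of length greater than 1 have a fixed total length $B$. At least $|V(Q)|$ unit edges are chosen, with equality exactly when the assignments of the tracks agree at all common vertices.

So the CSP is satisfiable exactly when there is a preserver of length at most $B+|V(Q)|$. ∎

## 5. Structural parameters: proof of Theorem 5

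We reduce from 3-terminal Multiway Cut, which is NP-hard [16]. The input is a graph $J$ with three distinguished vertices $u_1,u_2,u_3$. The task is to 3-colour $J$, giving $u_i$ colour $i$, so as to minimize the number of edges whose ends have different colours.

Subdividing every edge does not change the optimum. So we may assume that $J$ is bipartite, with sides $V_1,V_2$, and has no isolated vertices. Let $V(J)=\{1,\dots,\nu\}$ and $m=|E(J)|$. For an edge $e$, let $e_j$ be its end in $V_j$.

The terminals are the vertices and the edges of $J$. Put $B=9\nu$ and $A=(m+1)B$. Add nine hubs, joined to the terminals by *spokes* of the following lengths.

| Hub | Spoke to a vertex $v$ | Spoke to an edge $e$ |
|---|---|---|
| $c_i$, for $i=1,2,3$ | $A$, omitted if $v=u_{i'}$ with $i'\ne i$ | $B$ |
| $g_V$ | $A-4\nu$ | none |
| $g_E$ | none | $B-4\nu$ |
| $g_j^{\pm}$, for $j=1,2$ | $A\pm2v$, only if $v\in V_j$ | $B+1\mp2e_j$ |

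The colour hubs $c_i$ come from the reduction for PDP in [1]. The other six hubs ensure that only incident vertex–edge pairs use the colour hubs.

Call $A$ the *base* of a vertex terminal and $B$ the base of an edge terminal. Any two terminals are joined by a two-spoke path of length at most the sum of their bases. A path through a third terminal exceeds this sum by at least $2B-16\nu>0$. So all shortest paths between terminals consist of two spokes. There are three cases.

- Two vertices have a unique shortest path, through $g_V$.
- Two edges have a unique shortest path, through $g_E$.
- For $v\in V_j$ and an edge $e$, the paths through $g_j^\pm$ have lengths $A+B+1\pm2(v-e_j)$. If $v\ne e_j$, one of them is the unique shortest path. If $v=e_j$, the shortest paths are exactly those through colour hubs.

The unique shortest paths avoid the colour hubs, and we can compute the total length $U$ of their union.

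The rest of a preserver is described by the set $X_t$ of colour hubs kept adjacent to each terminal $t$. The only requirement is that $X_v\cap X_e\ne\emptyset$ whenever $v$ is an end of $e$. The cost is
$$A\sum_v|X_v|+B\sum_e|X_e|.$$

If all sets $X_v$ are singletons, they define an admissible colouring. If this colouring has $\kappa$ edges with differently coloured ends, the least possible cost is $A\nu+B(m+\kappa)\le A\nu+2Bm$. If some $X_v$ is larger, the cost is at least $A(\nu+1)+Bm>A\nu+2Bm$.

The minimum preserver therefore has length $U+A\nu+B(m+\kappa^*)$, where $\kappa^*$ is the optimum of the Multiway Cut instance.

After the spokes are subdivided, deleting the nine hubs leaves a disjoint union of subdivided stars. This is a forest of pathwidth at most 2, which proves the hardness statement.

Finally, every path in a graph of treedepth $t$ has fewer than $2^t$ edges. An edge set $F$ is thus a preserver exactly when, for all terminals $u,v$ and all $l<2^t$, the existence of a $u$–$v$ walk of length at most $l$ implies the existence of one in $F$.

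This condition is expressed by a monadic second-order formula whose size depends only on $t$. The treewidth is less than $t$. Minimizing the size of an edge set that satisfies such a formula is fixed-parameter tractable in the formula size and the treewidth [17]. ∎
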